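\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Rigidity for the \(k\)-Hessian equation in a half-space]
{Sharp rigidity for convex and semiconvex solutions to the \(k\)-Hessian equation in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the \(\sigma_k\) equation in a half-space, with constant right hand side and quadratic boundary values. We find the exact lower bound on the Hessian that forces an admissible solution to be a quadratic polynomial. No growth condition is imposed. For the boundary value \(|x'|^2/2\), rigidity holds under \(D^2u\ge-K\Id\) if and only if \(K<(n-k)/(k-1)\). In particular, it holds for convex solutions when \(2\le k\le n-1\).
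\end{abstract}

\maketitle

\section{Introduction}

Write \(\R^n_+=\{x=(x',t):x'\in\R^{n-1},\ t>0\}\), and let \(q\) be a quadratic polynomial on \(\R^{n-1}\). For \(2\le k\le n\) we study the problem
\begin{equation}\label{eq:main}
 \begin{cases}
 \sigma_k(D^2u)=c_0>0&\text{in }\R^n_+,\\
 u(x',0)=q(x')&\text{on }\R^{n-1},
 \end{cases}
\end{equation}
where \(\sigma_k\) is the \(k\)-th elementary symmetric function of the eigenvalues. Set
\[
 \Gamma_k=\{\lambda:\sigma_1(\lambda)>0,\ldots,\sigma_k(\lambda)>0\}.
\]
We say that a symmetric matrix belongs to \(\Gamma_k\) if its eigenvalue vector does. An \emph{admissible solution} is a solution \(u\in C^2(\overline{\R^n_+})\) with \(D^2u\in\Gamma_k\) everywhere \cite{CNS}. It is \emph{semiconvex} if \(D^2u\) is bounded from below.

Let \(A=D^2q\), with eigenvalues \(a=(a_1,\ldots,a_{n-1})\). An admissible solution can exist only if \(A\in\Gamma_{k-1}\). For such \(A\), define
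\begin{equation}\label{eq:kappa}
 \kappa(A)=\min_{1\le i\le n-1}
 \frac{\sigma_{k-1}(a\mid i)}{\sigma_{k-2}(a\mid i)},
\end{equation}
where \((a\mid i)\) is obtained by deleting \(a_i\). The denominators are positive. We show that this number is the threshold for rigidity.

\begin{theorem}\label{thm:main}
Let \(2\le k\le n\), \(c_0>0\), and \(A\in\Gamma_{k-1}\). Let \(K\ge0\) satisfy \(A\ge-K\Id\).
\begin{enumerate}
\item[(i)] If \(K<\kappa(A)\), then every admissible solution of \eqref{eq:main} with \(D^2u\ge-K\Id\) is a quadratic polynomial.
\item[(ii)] If \(K\ge\kappa(A)\), then \eqref{eq:main} has a smooth admissible solution with \(D^2u\ge-K\Id\) that is not a polynomial.
\end{enumerate}
\end{theorem}

For \(q=|x'|^2/2\) the threshold equals \((n-k)/(k-1)\). It vanishes only for the Monge--Amp\`ere equation. The choice \(K=0\) gives the following.

\begin{corollary}\label{cor:convex}
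Let \(2\le k\le n-1\), and let \(q\) be convex with \(\operatorname{rank}D^2q\ge k\). Then every convex solution \(u\in C^2(\overline{\R^n_+})\) of \eqref{eq:main} is a quadratic polynomial. This fails if the rank is \(k-1\). If the rank is less than \(k-1\), there is no convex solution.
\end{corollary}

We deduce Theorem \ref{thm:main}(i) from a criterion that allows any semiconvexity constant, and also applies to solutions that are not semiconvex.

\begin{theorem}\label{thm:criterion}
Let \(2\le k\le n\), and let \(u\) be an admissible solution of \eqref{eq:main}. Assume that \(u\) is semiconvex, or that \(u\le C(1+|x|^2)\). Then \(u\) is a quadratic polynomial if and only if
\begin{equation}\label{eq:lower}
 u(x',t)\ge\tfrac12\ip{A_0x'}{x'}-C_0(1+t^2)
 \qquad\text{in }\R^n_+
\end{equation}
for some \(A_0\in\Gamma_{k-1}\) and \(C_0>0\).
\end{theorem}

For \(k=n\), Savin \cite[Theorem 1.2]{Savin} proved that convex solutions with \(q=|x'|^2/2\) are quadratic if \(u=O(|x|^{3-\varepsilon})\). He also gave a nonquadratic solution, which in the plane reads
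\begin{equation}\label{eq:savin}
 \frac{x_1^2}{2(1+t)}+\frac{t^2}2+\frac{t^3}6 .
\end{equation}
In dimension two, the partial Legendre transform classifies all solutions; see Wang and Zhou \cite{WZ}. Jia, Li, and Li \cite{JLL} obtained asymptotics in exterior domains of a half-space under two-sided quadratic growth. Li and Liu \cite{LL} treated uniformly elliptic equations in that setting.

For \(1<k<n\), the closest earlier result is due to Jia and Ma \cite{JM}. They proved rigidity for admissible solutions in a half-space under quadratic growth and a weak form of \((k+1)\)-convexity. Theorem \ref{thm:main} has no growth hypothesis, and Theorem \ref{thm:criterion} has no hypothesis on \(\sigma_{k+1}\). The lower bound \eqref{eq:lower} permits \(u\) to tend to \(-\infty\) quadratically. See Table \ref{tab:results}.

\begin{table}[ht]
\centering
\caption{Rigidity results for \eqref{eq:main}.}
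\label{tab:results}
\small
\renewcommand{\arraystretch}{1.18}
\begin{tabularx}{\textwidth}{@{}ll>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Work & Range & Convexity Assumption & Growth Assumption\\
\midrule
Savin \cite{Savin} & \(k=n\) & Convex & \(O(|x|^{3-\varepsilon})\)\\
Jia--Ma \cite{JM} & \(2\le k<n\) & Admissible, weakly \((k+1)\)-convex & Quadratic\\
\midrule
Theorem \ref{thm:criterion} & \(2\le k\le n\) & Admissible & Quadratic upper bound and \eqref{eq:lower}\\
Theorem \ref{thm:criterion} & \(2\le k\le n\) & Admissible, semiconvex & Only \eqref{eq:lower}\\
Theorem \ref{thm:main} & \(2\le k<n\) & Admissible, \(D^2u\ge-K\Id\), \(K<\kappa(A)\) & None\\
\bottomrule
\end{tabularx}
\end{table}

In the whole space, rigidity under a quadratic lower bound goes back to Bao, Chen, Guan, and Ji \cite{BCGJ}; see \cite{Zhang,HJ} for extensions to nonconvex solutions. Zhou and Zhu \cite{ZZ} removed the growth condition for convex solutions. Chang and Yuan \cite{CY} treated almost convex solutions for \(k=2\), and conjectured that semiconvexity is enough for every \(k\). Shankar and Yuan \cite{SY} proved this for \(k=2\). Qiu, Yan, Zhou, and Zhu \cite{QYZZ} proved the analogous statement for \(\sigma_k/\sigma_l\) with \(k-l\in\{1,2\}\).

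Theorem \ref{thm:main} answers the corresponding question in a half-space for all \(k\). Unlike in the whole space, the size of \(K\) matters even when \(k=2\). We do not address the conjecture in \(\R^n\), and we do not classify the nonquadratic solutions that occur for \(K\ge\kappa(A)\).

\medskip

The proof has three steps. First, the tangential Hessian is prescribed on the boundary. When \(K<\kappa(A)\), this information and the equation bound the whole Hessian there. Semiconvexity then gives \eqref{eq:lower}.

Second, we derive an upper growth bound. The argument resembles one in \cite{ZZ}: normalize large sections, follow the resulting family of weighted operators, and rule out its degeneration by a derivative of \(u\) at one fixed point. In \cite{ZZ} this derivative is the Hessian at the center of the sections. Here we take sections of \(u+(K+1)|x|^2/2\) at a boundary point and use the normal derivative. Only one parameter can degenerate. An explicit barrier, similar to one in \cite[Section 3]{Savin}, therefore replaces the regularity theory of the limiting equations.

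Third, we prove a local Hessian estimate up to a flat boundary. One quadratic subsolution serves both as a barrier for the mixed derivatives, as in \cite{CNS,Guan}, and as the cutoff in the Pogorelov argument of Chou and Wang \cite{CW}. The estimate is scale invariant, so \(D^2u\) is bounded. Boundary \(C^{2,\alpha}\) estimates then show that it is constant.

Section \ref{sec:algebra} contains the algebra and the barriers. The local estimate is proved in Section \ref{sec:estimates}, and the growth bound in Section \ref{sec:sections}. Section \ref{sec:global} proves the theorems.

\section{Weighted operators and quadratic barriers}\label{sec:algebra}

Multiplying \(u\) by \(c_0^{-1/k}\) multiplies \(A\), \(K\), and \(\kappa(A)\) by the same factor. We therefore take \(c_0=1\) from now on. We also rotate \(\R^{n-1}\) so that \(A\) is diagonal. By convention \(\sigma_0=1\), and \(\sigma_j=0\) when \(j\) exceeds the number of variables.

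We use the following standard facts \cite{CNS,LT}. The cone \(\Gamma_k\) is open and convex, and is a connected component of \(\{\sigma_k>0\}\). It is preserved by adding a positive semidefinite matrix. On \(\Gamma_k\), the derivative \(D\sigma_k\) is positive definite and \(\sigma_k^{1/k}\) is concave. By concavity and homogeneity,
\begin{equation}\label{eq:garding}
 \tr\big(D\sigma_k(H)N\big)\ge k\,\sigma_k(H)^{1-1/k}\sigma_k(N)^{1/k}
 \qquad(H,N\in\Gamma_k).
\end{equation}
If \(\lambda\in\Gamma_k\), then \((\lambda\mid i)\in\Gamma_{k-1}\). If also \(\lambda_1\ge\lambda_2\ge\cdots\), then \(\lambda_k>0\) and
\begin{gather}
 \sigma_k(\lambda)\le C\lambda_1\cdots\lambda_k,\qquad
 \sigma_{k-1}(\lambda)\ge\lambda_1\cdots\lambda_{k-1},\label{eq:products}\\
 \sigma_{k-1}(\lambda\mid k)\ge c\sum_i\sigma_{k-1}(\lambda\mid i),\label{eq:LT}
\end{gather}
with constants depending only on \(k\) and the dimension.

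A \(C^2\) admissible solution locally solves a concave uniformly elliptic equation. It is therefore smooth in the interior, by the Evans--Krylov and Schauder estimates \cite{CC}.

For a symmetric \(n\times n\) matrix \(H\), let \(H'\) be its upper left \((n-1)\times(n-1)\) block. Since \(\sigma_j(H')=\partial\sigma_{j+1}(H)/\partial H_{nn}\), the condition \(H\in\Gamma_k\) implies \(H'\in\Gamma_{k-1}\). If \(H'=\diag(a)\), an expansion of the principal minors gives
\begin{equation}\label{eq:block}
 \sigma_k(H)=\sigma_k(a)+H_{nn}\sigma_{k-1}(a)
 -\sum_{i<n}\sigma_{k-2}(a\mid i)H_{in}^2 .
\end{equation}

Stretching the normal variable leads to the operators
\begin{equation}\label{eq:weighted}
 P_\varepsilon(H)=\sum_{|I|=k,\ n\in I}\det H_I
 +\varepsilon^2\sum_{|I|=k,\ n\notin I}\det H_I ,
\end{equation}
where \(H_I\) is a principal submatrix. Up to a constant factor, they belong to the class introduced in \cite{ZZ}. For \(h,\ell>0\), the function \(w(y)=h^{-1}u(\sqrt h\,y',\ell y_n)\) satisfies
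\begin{equation}\label{eq:scaling}
 P_\varepsilon(D^2w)=\varepsilon^2\sigma_k(D^2u),
 \qquad\varepsilon=\ell/\sqrt h .
\end{equation}

\begin{lemma}\label{lem:barrier}
Given \(A_0\in\Gamma_{k-1}\), there are \(\delta\in(0,1)\) and \(M\ge1\) such that the matrices
\[
 A_1=A_0-2\delta\Id,\qquad
 N_0=\begin{pmatrix}A_1&0\\0&2M\end{pmatrix}
\]
satisfy \(N_0\in\Gamma_k\) and \(\sigma_k(N_0)>1\). Moreover, let \(D\) be a bounded open set, and let \(u,b\in C^2(D)\cap C(\overline D)\) satisfy \(\sigma_k(D^2u)=1\) and \(D^2b\ge N_0\). If \(b\le u\) on \(\partial D\), then \(b\le u\) in \(D\).
\end{lemma}

\begin{proof}
Choose \(\delta\) so that \(A_1\in\Gamma_{k-1}\). For \(1\le j\le k\), the quantity \(\sigma_j(N_0)=\sigma_j(A_1)+2M\sigma_{j-1}(A_1)\) exceeds one when \(M\) is large. At an interior minimum of \(u-b\) we would have \(D^2u\ge N_0\), and hence \(\sigma_k(D^2u)>1\).
\end{proof}

The next lemma is the source of the threshold \eqref{eq:kappa}.

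\begin{lemma}\label{lem:boundary}
Let \(A\in\Gamma_{k-1}\) and \(0\le K<\kappa(A)\). The symmetric matrices \(H\) with
\[
 H'=A,\qquad H\ge-K\Id,\qquad\sigma_k(H)=1
\]
form a bounded set.
\end{lemma}

\begin{proof}
Fix \(K<K'<\kappa(A)\). For such a matrix, \(H+K'\Id\) is positive definite. Thus \(a_i+K'>0\), and the Schur complement gives
\begin{equation}\label{eq:schur}
 \sum_{i<n}\frac{H_{in}^2}{a_i+K'}\le H_{nn}+K'.
\end{equation}
For each \(i\),
\[
 (a_i+K')\sigma_{k-2}(a\mid i)
 =\sigma_{k-1}(a)-\big(\sigma_{k-1}(a\mid i)-K'\sigma_{k-2}(a\mid i)\big).
\]
The last bracket is positive by \eqref{eq:kappa}. So the left side is at most \((1-\theta)\sigma_{k-1}(a)\), for some \(\theta\in(0,1)\) independent of \(i\) and \(H\). Combining this with \eqref{eq:block} and \eqref{eq:schur}, we find
\[
 1\ge\sigma_k(a)-K'\sigma_{k-1}(a)+\theta\,\sigma_{k-1}(a)(H_{nn}+K').
\]
This bounds \(H_{nn}\). Then \eqref{eq:schur} bounds the entries \(H_{in}\).
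\end{proof}

\section{Classical estimates at the boundary}\label{sec:estimates}

Let \(Q_r=\{|x'|<r,\ 0<t<r\}\). In this section \(q(x')=\frac12\ip{Ax'}{x'}\), and
\[
 Lf=\tr\big(D\sigma_k(D^2u)\,D^2f\big)
\]
is the linearized operator. For a solution, \(Lu=k\) and \(Lu_j=0\).

\begin{theorem}\label{thm:local}
Let \(A_0\in\Gamma_{k-1}\), \(A\ge A_0\), and \(C_0>0\). There are positive constants \(\tau,r,C\), depending only on \(n,k,A,A_0,C_0\), with the following property. Suppose that \(u\in C^2(\overline{Q_1})\) satisfies \(D^2u\in\Gamma_k\),
\[
 \begin{cases}
 \sigma_k(D^2u)=1&\text{in }Q_1,\\
 u=q&\text{on }\overline{Q_1}\cap\{t=0\},
 \end{cases}
\]
and
\begin{equation}\label{eq:trap}
 \tfrac12\ip{A_0x'}{x'}-C_0t^2-\tau\le u\le C_0\qquad\text{in }Q_1 .
\end{equation}
Then \(|D^2u|\le C\) in \(Q_r\).
\end{theorem}

We first reduce the estimate to a bound on the flat boundary, and then prove that bound.

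\subsection{A Pogorelov estimate with a boundary term}

The computation below is that of Chou and Wang \cite{CW}. We include it because our cutoff does not vanish on the whole boundary. Write \(\lambda_1\) for the largest eigenvalue of \(D^2u\).

\begin{lemma}\label{lem:pogorelov}
Let \(D\) be a bounded open set. Let \(u,\eta\in C^2(\overline D)\) satisfy
\[
 D^2u\in\Gamma_k,\qquad\sigma_k(D^2u)=1,\qquad\eta>0,\qquad L\eta\ge0
 \qquad\text{in }D.
\]
If \(N\ge1\) bounds \(|Du|\), \(|D\eta|\), and \(\eta\) in \(D\), then
\[
 \max_{\overline D}\eta^4\lambda_1
 \le C(n,k,N)\Big(1+\max_{\partial D}\eta^4\lambda_1\Big).
\]
\end{lemma}

\begin{proof}
Put \(\alpha=1/(8N^2)\). Maximize \(\eta^4e^{\alpha|Du|^2/2}u_{\xi\xi}\) over \(x\in\overline D\) and unit vectors \(\xi\). It suffices to show that \(\eta\lambda_1\le C\) at a maximum point in \(D\).

Rotate so that, at this point, \(\xi=e_1\) and \(D^2u=\diag(\lambda_1,\ldots,\lambda_n)\) with decreasing entries. Set \(F_i=\sigma_{k-1}(\lambda\mid i)\) and \(g_i=u_{11i}/\lambda_1\). The first derivatives of the logarithm vanish, so
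\begin{equation}\label{eq:first}
 g_i+4\frac{\eta_i}\eta+\alpha u_i\lambda_i=0 .
\end{equation}
Differentiating the equation twice in the direction \(e_1\) gives
\[
 Lu_{11}=\sum_{i\ne j}\sigma_{k-2}(\lambda\mid ij)
 \big(u_{ij1}^2-u_{ii1}u_{jj1}\big)
 \ge2\sum_{i>1}\sigma_{k-2}(\lambda\mid1i)\,u_{11i}^2 .
\]
Here the products \(-u_{ii1}u_{jj1}\) have a nonnegative weighted sum, because \(\sum_iF_iu_{ii1}=0\) and \(\sigma_k^{1/k}\) is concave. Since \(L\eta\ge0\), the second order condition yields
\begin{equation}\label{eq:second}
 0\ge2\lambda_1\sum_{i>1}\sigma_{k-2}(\lambda\mid1i)\,g_i^2
 +\sum_iF_i\Big(\alpha\lambda_i^2-g_i^2-4\frac{\eta_i^2}{\eta^2}\Big).
\end{equation}
By \eqref{eq:first} and the choice of \(\alpha\),
\begin{equation}\label{eq:twoways}
 g_i^2\le32\frac{\eta_i^2}{\eta^2}+\frac\alpha4\lambda_i^2,
 \qquad
 4\frac{\eta_i^2}{\eta^2}\le\frac12g_i^2+\frac\alpha{16}\lambda_i^2 .
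\end{equation}

We next compare the coefficients in \eqref{eq:second}. For \(i>1\), let \(\nu=(\lambda\mid1i)\in\Gamma_{k-2}\). If \(\sigma_{k-1}(\nu)>0\), then \(\nu\in\Gamma_{k-1}\), and its \((k-1)\)-th largest entry is at most \(\lambda_k\). Hence \eqref{eq:products} gives
\[
 \sigma_{k-1}(\nu)\le C_1\lambda_k\,\sigma_{k-2}(\nu),
 \qquad C_1=C_1(n,k).
\]
This is trivially true if \(\sigma_{k-1}(\nu)\le0\). Therefore
\begin{equation}\label{eq:Fi}
 F_i=\lambda_1\sigma_{k-2}(\nu)+\sigma_{k-1}(\nu)
 \le(\lambda_1+C_1\lambda_k)\,\sigma_{k-2}(\lambda\mid1i).
\end{equation}

Suppose first that \(3C_1\lambda_k\ge\lambda_1\). Drop the first sum in \eqref{eq:second} and use the first inequality in \eqref{eq:twoways}. We get
\[
 \frac{3\alpha}4F_k\lambda_k^2\le\frac{36N^2}{\eta^2}\sum_iF_i .
\]
By \eqref{eq:LT}, \(\eta\lambda_1\le C\).

Suppose now that \(3C_1\lambda_k<\lambda_1\). By \eqref{eq:Fi}, the first sum in \eqref{eq:second} is at least \(\frac32\sum_{i>1}F_ig_i^2\). The second inequality in \eqref{eq:twoways} then shows that each index \(i>1\) contributes a nonnegative amount. The index \(i=1\) gives
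\[
 0\ge F_1\Big(\frac{3\alpha}4\lambda_1^2-\frac{36N^2}{\eta^2}\Big).
\]
Since \(F_1>0\), we again have \(\eta\lambda_1\le C\).
\end{proof}

\subsection{The Hessian bound near a flat boundary}

We use the interior gradient estimate of \cite{Trudinger,CW}. If \(u\) is a smooth admissible solution of \(\sigma_k(D^2u)=1\) in \(B_s(x)\), then
\begin{equation}\label{eq:gradient}
 |Du(x)|\le C(n,k)\big(s+s^{-1}\osc_{B_s(x)}u\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take \(\delta,M,A_1,N_0\) from Lemma \ref{lem:barrier}. Put \(\tau=\delta/4\) and \(\Lambda=C_0+M+\delta\). For \(z\in\R^{n-1}\), define
\[
 b_z(x)=q(z)+Dq(z)\cdot(x'-z)+\tfrac12\ip{A_1(x'-z)}{x'-z}+Mt^2-\Lambda t .
\]
Then \(D^2b_z=N_0\) and \(b_z(z,0)=u(z,0)\).

By \eqref{eq:trap},
\[
 u-b_0\ge\delta|x'|^2+\delta t-\delta/4\qquad\text{in }\overline{Q_1}.
\]
Choose \(\rho\in(0,1/2)\) so that \(|b_z-b_0|\le\delta/4\) in \(Q_1\) whenever \(|z|\le\rho\). For such \(z\), we have \(u-b_z\ge\delta/2\) on the side and the top of \(Q_1\). On the bottom, \(u-b_z\ge\delta|x'-z|^2\), because \(A-A_1\ge2\delta\Id\). Also \(|x'-z|^2+t<4\) in \(Q_1\). Lemma \ref{lem:barrier} therefore gives
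\begin{equation}\label{eq:separation}
 u\ge b_z+\frac\delta8\big(|x'-z|^2+t\big)
 \qquad\text{in }\overline{Q_1},\quad|z|\le\rho .
\end{equation}

For an upper bound, note that \(\Delta u>0\). Set
\[
 C_2=4\Big(C_0+\max_{|x'|\le1}|q|\Big),\qquad
 C_3=\tfrac12|\tr A|+(n-1)C_2 .
\]
The function
\[
 q(x')+C_2|x'-z|^2+(C_2+C_3)t-C_3t^2
\]
is superharmonic. For \(|z|\le\rho\), it is at least \(u\) on \(\partial Q_1\), and hence in \(Q_1\). Evaluating this bound and \eqref{eq:separation} at \(x'=z\), we obtain \(|u-q|\le Ct\) in \(Q_\rho\). For \(x=(x',t)\in Q_{\rho/2}\), the ball \(B_t(x)\) lies in \(Q_\rho\), and the oscillation of \(u\) on it is at most \(Ct\). By \eqref{eq:gradient} and continuity,
\begin{equation}\label{eq:C1}
 |Du|\le C\qquad\text{in }\overline{Q_{\rho/2}} .
\end{equation}

We turn to the mixed derivatives. Fix \(|z|\le\rho/4\) and \(i<n\). The function \(u_i-q_i\) vanishes on \(\{t=0\}\), and \(L(u_i-q_i)=0\) since \(q_i\) is affine. By \eqref{eq:garding},
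\begin{equation}\label{eq:super}
 L(u-b_z)\le k-k\,\sigma_k(N_0)^{1/k}<0 .
\end{equation}
By \eqref{eq:separation}, the function \(u-b_z\) is nonnegative, and is at least \(\delta\rho^2/128\) on the side and the top of \(Q_{\rho/2}\). The maximum principle and \eqref{eq:C1} give
\[
 |u_i-q_i|\le C(u-b_z)\qquad\text{in }\overline{Q_{\rho/2}} .
\]
Both sides vanish at \((z,0)\). Taking the normal derivative there, we find \(|u_{it}(z,0)|\le C\). Since \(\sigma_{k-1}(A)>0\), identity \eqref{eq:block} now bounds \(u_{tt}(z,0)\). Thus
\begin{equation}\label{eq:C2boundary}
 |D^2u(z,0)|\le C\qquad(|z|\le\rho/4).
\end{equation}

Finally, put
\[
 \mu=\delta\rho^2/256,\qquad\eta=b_0+\mu-u,\qquad D=\{x\in Q_1:\eta>0\}.
\]
By \eqref{eq:separation}, we have \(\eta\le\mu\), and \(|x'|^2+t<\rho^2/32\) in \(D\). Hence \(D\subset Q_{\rho/4}\), and each point of \(\partial D\) satisfies \(\eta=0\) or \(t=0\). By \eqref{eq:super}, \(L\eta\ge0\). Lemma \ref{lem:pogorelov}, together with \eqref{eq:C1} and \eqref{eq:C2boundary}, gives \(\eta^4\lambda_1\le C\) in \(D\).

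Since \(\eta(0)=\mu\) and \(|D\eta|\le C\) in \(Q_{\rho/2}\), there is a uniform \(r>0\) such that \(\eta\ge\mu/2\) in \(Q_r\). Thus \(\lambda_1\le C\) there. The other eigenvalues are bounded because \(\Delta u>0\).
\end{proof}

\section{Sections of semiconvex solutions}\label{sec:sections}

To apply Theorem \ref{thm:local} at large scales, we need an upper bound for \(u\).

\begin{theorem}\label{thm:growth}
Let \(u\) be a semiconvex admissible solution of \eqref{eq:main}, with \(u(0)=0\) and \(Du(0)=0\). If \eqref{eq:lower} holds, then \(u\le C(1+|x|^2)\) in \(\R^n_+\).
\end{theorem}

Choose \(K_1\ge1\) so that \(\bar u=u+K_1|x|^2/2\) satisfies \(D^2\bar u\ge\Id\). Then \(\bar u\ge|x|^2/2\). The sections
\[
 S_h=\{x\in\overline{\R^n_+}:\bar u(x)\le h\}
\]
are compact convex subsets of \(\{|x|\le\sqrt{2h}\}\). Their intersections with \(\{t=0\}\) contain a disc of radius \(c_1\sqrt h\) about zero, where \(c_1>0\) does not depend on \(h\). So they can degenerate only in the normal direction. Let
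\[
 \ell_h=\max\{t:(x',t)\in S_h\}>0 .
\]

\begin{lemma}\label{lem:noncollapse}
Under the hypotheses of Theorem \ref{thm:growth}, there are \(\varepsilon_0,h_0>0\) such that \(\ell_h\ge\varepsilon_0\sqrt h\) for all \(h\ge h_0\).
\end{lemma}

\begin{proof}
Setting \(t=0\) in \eqref{eq:lower} shows that \(A\ge A_0\). Take \(\delta,M,A_1,N_0\) from Lemma \ref{lem:barrier}. With \(\|A_1\|\) the operator norm, put
\[
 T=K_1+\|A_1\|+2,\qquad h_0=\frac{4C_0}\delta,\qquad
 \varepsilon_0^2=\frac{\delta}{4(C_0+K_1+M)T^2}.
\]
Suppose that \(h\ge h_0\) and \(\varepsilon=\ell_h/\sqrt h<\varepsilon_0\). Normalize the section by setting
\[
 w(y)=h^{-1}u(\sqrt h\,y',\ell_hy_n).
\]
By \eqref{eq:scaling}, \(P_\varepsilon(D^2w)=\varepsilon^2\). The normalization preserves both the boundary values and the information at the origin:
\begin{equation}\label{eq:fixed}
 w(y',0)=\tfrac12\ip{Ay'}{y'},\qquad w(0)=0,\qquad Dw(0)=0 .
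\end{equation}

We have two lower bounds for \(w\). By \eqref{eq:lower},
\begin{equation}\label{eq:side}
 w\ge\tfrac12\ip{A_0y'}{y'}-C_0h^{-1}-C_0\varepsilon^2y_n^2 .
\end{equation}
Next, the function \(w+K_1(|y'|^2+\varepsilon^2y_n^2)/2\) is convex and vanishes at zero. By the definition of \(\ell_h\), it is at least one on \(\{y_n=1\}\). Convexity along rays from zero gives
\begin{equation}\label{eq:top}
 w\ge y_n-\tfrac12K_1\big(|y'|^2+\varepsilon^2y_n^2\big)
 \qquad\text{for }y_n\ge1 .
\end{equation}

On the cylinder \(Z=\{|y'|<1,\ 0<y_n<T\}\), consider
\[
 b(y)=\tfrac12\ip{A_1y'}{y'}+M\varepsilon^2y_n^2+\frac{\delta}{2T}\,y_n .
\]
In the original variables this function has Hessian \(N_0\). It is therefore a strict subsolution of the weighted equation, however small \(\varepsilon\) is.

On the bottom of \(Z\), we have \(w\ge b\) by \eqref{eq:fixed}. On the side, \eqref{eq:side} gives
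\[
 w-b\ge\delta-\frac\delta2-\frac{C_0}h-(C_0+M)\varepsilon^2T^2\ge0 .
\]
On the top, \eqref{eq:top} gives
\[
 w-b\ge T-\frac{K_1+\|A_1\|+\delta}2-(K_1+M)\varepsilon^2T^2\ge0 .
\]
Lemma \ref{lem:barrier}, applied in the original variables, yields \(w\ge b\) in \(Z\). Since \(w(0)=b(0)\), it follows that \(\partial_nw(0)\ge\delta/(2T)\). This contradicts \eqref{eq:fixed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let \(h\ge h_0\). The section \(S_h\) contains a point \((z,\ell_h)\) with \(|z|\le\sqrt{2h}\) and \(\ell_h\ge\varepsilon_0\sqrt h\). Let \(x=(x',t)\in\overline{\R^n_+}\) satisfy \(|x|\le c\sqrt h\), where \(c\le\varepsilon_0/2\). Write
\[
 x=\theta(z,\ell_h)+(1-\theta)(\zeta,0),\qquad
 \theta=t/\ell_h\le c/\varepsilon_0\le\tfrac12 .
\]
Then \(|\zeta|\le2c(1+\sqrt2/\varepsilon_0)\sqrt h\). Fix \(c\) so small that this is at most \(c_1\sqrt h\). By convexity, \(x\in S_h\). Taking \(h=\max\{h_0,|x|^2/c^2\}\), we conclude that \(u(x)\le\bar u(x)\le h_0+|x|^2/c^2\) for every \(x\).
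\end{proof}

\section{Solutions in the half-space}\label{sec:global}

We recall the boundary \(C^{2,\alpha}\) estimate of Krylov \cite{Krylov}; see also \cite{CC,SS}. Let \(G\) be concave and uniformly elliptic, with \(G(0)=0\). Suppose \(v\in C^2(\overline{B_1^+})\) solves \(G(D^2v)=1\) and equals a quadratic polynomial \(q\) on \(\{t=0\}\). Then
\begin{equation}\label{eq:krylov}
 [D^2v]_{C^\alpha(B_{1/2}^+)}
 \le C\Big(1+\sup_{B_1^+}|v|+\|q\|_{C^2(\{|x'|\le1\})}\Big),
\end{equation}
where \(\alpha>0\) and \(C\) depend only on \(n\) and the ellipticity constants.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Since \(\Gamma_{k-1}\) is open, condition \eqref{eq:lower} is unaffected by adding an affine function or a multiple of \(x_it\) or \(t^2\) to \(u\). We only have to decrease \(A_0\) slightly and increase \(C_0\). As \(A\in\Gamma_{k-1}\), every quadratic admissible solution satisfies \eqref{eq:lower}.

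Conversely, assume \eqref{eq:lower}. Subtract the tangent plane at zero, so that \(u(0)=0\), \(Du(0)=0\), and \(q=\frac12\ip{Ax'}{x'}\). As before, \(A\ge A_0\). By hypothesis or by Theorem \ref{thm:growth}, \(u\le C(1+|x|^2)\).

The functions \(u_R(x)=R^{-2}u(Rx)\) solve the same problem. After increasing \(C_0\) once, we have for all \(R\ge1\)
\[
 \tfrac12\ip{A_0x'}{x'}-C_0t^2-C_0R^{-2}\le u_R\le C_0\qquad\text{in }Q_1 .
\]
For large \(R\), Theorem \ref{thm:local} gives \(|D^2u|\le C\) in \(Q_{rR}\), with \(r\) and \(C\) independent of \(R\). Hence \(D^2u\) takes its values in
\[
 \mathcal K=\{H\in\Gamma_k:\sigma_k(H)=1,\ |H|\le C\}.
\]
This set is compact, because \(\sigma_k\) vanishes on \(\partial\Gamma_k\). The operator
\[
 G(X)=\min_{H\in\mathcal K}\frac1k\tr\big(D\sigma_k(H)X\big)
\]
is thus concave and uniformly elliptic. By \eqref{eq:garding}, it equals one on \(\mathcal K\). Applying \eqref{eq:krylov} to \(u_R\), we get
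\[
 |D^2u(x)-D^2u(0)|\le C\,(|x|/R)^\alpha\qquad(|x|<R/2).
\]
As \(R\) is arbitrary, \(D^2u\equiv D^2u(0)\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), subtract the tangent plane at zero. By Lemma \ref{lem:boundary}, \(D^2u\) is bounded on \(\{t=0\}\). Hence \(|u_t(x',0)|\le C|x'|\). Since \(u_{tt}\ge-K\), for every \(\delta>0\) we have
\[
 u(x',t)\ge\tfrac12\ip{Ax'}{x'}-Ct|x'|-\tfrac12Kt^2
 \ge\tfrac12\ip{(A-\delta\Id)x'}{x'}-C_\delta t^2 .
\]
For small \(\delta\), the matrix \(A-\delta\Id\) lies in \(\Gamma_{k-1}\). So \eqref{eq:lower} holds, and Theorem \ref{thm:criterion} applies.

For (ii), we may assume \(q=\frac12\sum_ia_ix_i^2\), and that the minimum in \eqref{eq:kappa} is attained at \(i=1\). Put \(\nu=(a\mid1)\in\Gamma_{k-2}\) and \(s_j=\sigma_j(\nu)\). Then \(\kappa=\kappa(A)=s_{k-1}/s_{k-2}\). Define
\[
 \beta=a_1+\kappa=\frac{\sigma_{k-1}(a)}{s_{k-2}},\qquad
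 \gamma=\frac1{s_{k-2}}\Big(1+\frac{s_{k-1}^2}{s_{k-2}}-s_k\Big).
\]
Both numbers are positive; for \(\gamma\) we use Newton's inequality \(s_{k-1}^2\ge s_ks_{k-2}\). The following variant of Savin's example \eqref{eq:savin},
\[
 W(x_1,t)=\frac{\beta x_1^2}{2(1+t)}
 +\frac\gamma\beta\Big(\frac{t^2}2+\frac{t^3}6\Big),
\]
satisfies \(W_{11}>0\) and \(\det D^2W=\gamma\) for \(t\ge0\). Set
\begin{equation}\label{eq:example}
 u(x)=W(x_1,t)-\frac\kappa2(x_1^2+t^2)+\frac12\sum_{i=2}^{n-1}a_ix_i^2 .
\end{equation}
Then \(u(x',0)=q(x')\). If \(\omega_1,\omega_2>0\) are the eigenvalues of \(D^2W\), the eigenvalue vector of \(D^2u\) is \((\omega_1-\kappa,\omega_2-\kappa,\nu)\). Its entries are at least \(-K\). Using \(\kappa s_{k-2}=s_{k-1}\), we compute
\begin{equation}\label{eq:reduction}
 \sigma_k(\omega_1-\kappa,\omega_2-\kappa,\nu)
 =s_{k-2}\,\omega_1\omega_2+s_k-\frac{s_{k-1}^2}{s_{k-2}} .
\end{equation}
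Since \(\omega_1\omega_2=\gamma\), this equals one.

It remains to check admissibility. Replace each \(\omega_i\) by \(\omega_i+s\), where \(s\ge0\). By \eqref{eq:reduction}, \(\sigma_k\ge1\) along this path. For large \(s\) the vector lies in \(\Gamma_k\): we have \(\sigma_1>0\), and \(\sigma_j=s_{j-2}s^2+O(s)\) for \(2\le j\le k\). Since \(\Gamma_k\) is a connected component of \(\{\sigma_k>0\}\), the whole path lies in \(\Gamma_k\).
\end{proof}

The solution \eqref{eq:example} satisfies \eqref{eq:lower} with \(A_0=\diag(-\kappa,\nu)\), which lies on \(\partial\Gamma_{k-1}\). Thus the open cone in Theorem \ref{thm:criterion} cannot be replaced by its closure.

\begin{proof}[Proof of Corollary \ref{cor:convex}]
A convex solution has a Hessian of rank at least \(k\) at every point, and is therefore admissible. Hence \(A\in\Gamma_{k-1}\). For \(A\ge0\), this means that \(A\) has rank at least \(k-1\). If the rank is at least \(k\), every numerator in \eqref{eq:kappa} is positive. Then \(\kappa(A)>0\), and Theorem \ref{thm:main}(i) applies with \(K=0\). If the rank is \(k-1\), then \(\kappa(A)=0\), and Theorem \ref{thm:main}(ii) gives a convex solution that is not quadratic.
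\end{proof}

\section*{AI Disclosure}
This manuscript, including its proofs, was produced by an AI system. It has not been independently refereed.

\end{document}
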